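\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bbP}{\mathbb P^N_\gamma}
\newcommand{\bbE}{\mathbb E^N_\gamma}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\one}{\mathbf 1}

\title[Current large deviations: a short proof]{A short proof of the current large deviations for a boundary driven reaction diffusion model}
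\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the large deviation principle of Bodineau and Lagouge for the density and the two empirical currents of a symmetric exclusion process with Glauber dynamics and boundary reservoirs. Both bounds follow from one deterministic compactness statement. The concavity and monotonicity assumptions of the original lower bound are not needed: the proof applies to every nonnegative flip rate of finite range.
\end{abstract}

\maketitle

\section{Introduction}

For a system driven out of equilibrium, large deviation functionals play a role comparable to that of the thermodynamic potentials (see the surveys \cite{D,MFT}). Stochastic lattice gases are among the few systems for which these functionals can be derived rigorously. The theory was set up for conservative dynamics in \cite{DV,KOV}. It was later extended to systems coupled to reservoirs \cite{BDGJL1,BLM,FLM} and to the empirical current \cite{BDGJL2}.

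\medskip

De Masi, Ferrari and Lebowitz \cite{DFL} obtained reaction diffusion equations from a fast exclusion process perturbed by spin flips. The density large deviations of this model were studied in \cite{JLV}. Bodineau and Lagouge \cite{BL} added reservoirs and considered the density $\rho$ together with a conservative current $Q$ and a non-conservative current $K$, which are tied by
$$
\partial_t\rho=-\nabla\,\partial_tQ+\partial_tK .
$$
They proved a large deviation principle for $(\rho,Q,K)$. For general trajectories, their lower bound requires the mean creation and annihilation rates to be concave and monotone, which rules out bistable reactions. On the torus and for the density alone, Landim and Tsunoda \cite{LT} dispensed with monotonicity but kept concavity. Both papers suggest that concavity is a technical restriction, and we know of no work that removes it.

\medskip

In this paper we prove the theorem of \cite{BL} by a shorter route, which uses neither assumption. There are three ingredients.

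First, a single Feynman--Kac bound (Lemma \ref{lem:gradient}) gives local equilibrium in the bulk, the boundary conditions and the energy estimate. No one-block or two-block estimate is needed.

Second, all the exponential estimates are summed into one random variable $S_N$ of mean at most one. Any sequence of microscopic trajectories along which $S_N\le e^{aN}$ has a limit point of cost at most $a$ (Proposition \ref{prop:main}). The upper bound is then Markov's inequality, and the same statement gives the lower bound at regular trajectories. It replaces the covering argument, the construction of compact sets and the hydrodynamic limit of the modified dynamics.

Third, a general trajectory is approximated by smoothing its density and its fluxes, whereas \cite{BL} smooths the drifts and solves the modified hydrodynamic equation. The conservation law is linear, so smoothing preserves it. This removes the stability and uniqueness theory for equations with singular drifts, which is where monotonicity was used. Concavity is replaced by an inequality that every rate satisfies, namely \eqref{eq:bernstein}.

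\medskip

Several of these tools are borrowed. Exponential martingales and the Feynman--Kac method come from \cite{KOV,KL}, and Lemma \ref{lem:gradient} is the energy computation of \cite{QRV,BLM} with coefficients that may depend on the configuration. Replacing the factors of a monomial one at a time is an idea from the proof of the second order Boltzmann--Gibbs principle in \cite{GJS}. The sum $S_N$ is an instance of the method of mixtures \cite{R}, in the spirit of the universal tests of \cite{ML}. The lower bound at regular trajectories is a form of the exposed point argument in the G\"artner--Ellis theorem \cite{DZ}. Interpolation with a reference trajectory and the joint use of Dirichlet and Neumann smoothing appear in \cite{BLM,BL}, and densities are regularized together with their fluxes in other settings, for instance in \cite{PR,HMS}. These papers are cited for credit only; the proofs below rely on textbook facts alone.

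\medskip

Section \ref{sec:results} describes the model and the results. The mixture $S_N$ is built in Section \ref{sec:local}, where local equilibrium is also derived. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and lower bounds, and Section \ref{sec:density} comments on the density. The explicit form of the functional is computed in the Appendix.

\section{Notations and Results}
\label{sec:results}

\subsection{The microscopic dynamics}

Fix $T>0$, $\beta_\pm>0$, an integer $M\ge0$ and a function $c:\{0,1\}^{2M+1}\to[0,\infty)$. Write $c(x,\eta)=c(\eta(x-M),\dots,\eta(x+M))$. We consider the Markov process on $\{0,1\}^{\{-N,\dots,N\}}$ with generator
\begin{align*}
L_NF(\eta)={}&\frac{N^2}2\sum_{x=-N}^{N-1}\big[F(\eta^{x,x+1})-F(\eta)\big]
+\sum_{|x|<N-M}c(x,\eta)\big[F(\eta^x)-F(\eta)\big]\\
&+\frac{N^2}2\sum_\pm\big[\eta(\pm N)+\beta_\pm(1-\eta(\pm N))\big]\big[F(\eta^{\pm N})-F(\eta)\big].
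\end{align*}
Here $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and $\eta^x$ is $\eta$ flipped at $x$. The reservoir densities are $\bar\rho_\pm=\beta_\pm/(1+\beta_\pm)$, and $\bar\rho$ is the affine function on $[-1,1]$ with $\bar\rho(\pm1)=\bar\rho_\pm$. Fix a continuous profile $\gamma:[-1,1]\to(0,1)$. Under $\bbP$ (with expectation $\bbE$), the variables $\eta_0(x)$ are independent with means $\gamma(x/N)$.

Let $Q^N_t(x)$ be the net number of jumps from $x$ to $x+1$ up to time $t$. Let $K^N_t(x)$ be the net number of particles created at $x$ by the Glauber dynamics up to time $t$. The object of study is $X^N=(\rho^N,Q^N,K^N)$, where
$$
\rho^N_t=\frac1N\sum_{x}\eta_t(x)\delta_{x/N},\qquad
Q^N_t=\frac1{N^2}\sum_{x}Q^N_t(x)\delta_{x/N},\qquad
K^N_t=\frac1N\sum_{x}K^N_t(x)\delta_{x/N}.
$$

Let $\cM$ be the space of finite signed measures on $[-1,1]$ with the weak topology. Let $\cM_0$ be the subset of measures with a density in $[0,1]$; we identify them with their densities. We write $\bra\mu,\gp\ket=\int\gp\,d\mu$ and $\Omega=[0,T]\times[-1,1]$, and $\iint$ is the Lebesgue integral over $\Omega$. The space $\cE=D([0,T],\cM^3)$ carries the Skorohod topology. We write $X^n\rightrightarrows X$ if each of the three components satisfies
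$$
\forall\gp\in C([-1,1]),\qquad \sup_{t\le T}|\bra\mu^n_t-\mu_t,\gp\ket|\longrightarrow0 .
$$
This implies convergence in $\cE$, and the proofs of the two bounds use nothing else about the topology. The letter $b$ denotes constants that do not depend on $N$ and may change from line to line.

\subsection{The results}

Let $\nu_\alpha$ be the Bernoulli product measure of density $\alpha$, and set
$$
\sigma(\alpha)=\alpha(1-\alpha),\qquad
C(\alpha)=\nu_\alpha\big(c(0,\eta)(1-\eta(0))\big),\qquad
A(\alpha)=\nu_\alpha\big(c(0,\eta)\eta(0)\big).
$$
For $\gp\in C^1(\Omega)$ and trajectories $\mu,\rho$ in $\cM$, define
\begin{align*}
\mu[\gp]&=\bra\mu_T,\gp_T\ket-\int_0^T\bra\mu_t,\partial_t\gp_t\ket\,dt,\\
\cB_\rho(\gp)&=\int_0^T\big\{\bar\rho_+\gp(t,1)-\bar\rho_-\gp(t,-1)-\bra\rho_t,\nabla\gp_t\ket\big\}\,dt .
\end{align*}
The set $\cA$ consists of the $(\rho,Q,K)\in\cE$ with $\rho_t\in\cM_0$ for all $t$ and $Q_0=K_0=0$ that satisfy the following conditions.
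\begin{itemize}
\item \emph{Conservation law.} For all $t$ and all $\gp\in C^1([-1,1])$ with $\gp(\pm1)=0$,
\begin{equation}\label{eq:conservation}
\bra\rho_t-\rho_0,\gp\ket=\bra Q_t,\nabla\gp\ket+\bra K_t,\gp\ket .
\end{equation}
\item \emph{Finite energy.} $\cQ(\rho)=\sup_{\gp}\big\{\cB_\rho(\gp)-\frac12\iint\gp^2\big\}<\infty$.
\end{itemize}
By the Riesz representation theorem, the second condition means that $\rho-\bar\rho$ belongs to $L^2([0,T],H^1_0(-1,1))$. In that case $\cB_\rho(\gp)=\iint\gp\,\nabla\rho$.

For $\theta=(f,h,G)$ in $\Theta=C([-1,1])\times C^1(\Omega)\times C^1(\Omega)$ and $X=(\rho,Q,K)\in\cA$, set $J_\theta(X)=J^0_f+J^1_h+J^2_G$, where
\begin{align*}
J^0_f&=\int_{-1}^1\big\{\rho_0f-\log(1-\gamma+\gamma e^f)\big\}\,dx,\\
J^1_h&=Q[h]+\frac12\cB_\rho(h)-\frac12\iint\sigma(\rho)h^2,\\
J^2_G&=K[G]-\iint\big\{C(\rho)(e^G-1)+A(\rho)(e^{-G}-1)\big\}.
\end{align*}
The rate function is
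$$
I(X)=\sup_{\theta\in\Theta}J_\theta(X)\quad\text{if }X\in\cA,\qquad I(X)=+\infty\quad\text{otherwise}.
$$
On $\cA$ it splits as $I=I_\gamma(\rho_0)+I_0$, with $I_0=\sup_hJ^1_h+\sup_GJ^2_G$ and, by the usual Legendre duality,
$$
I_\gamma(\rho_0)=\sup_fJ^0_f=\int_{-1}^1\Big\{\rho_0\log\frac{\rho_0}\gamma+(1-\rho_0)\log\frac{1-\rho_0}{1-\gamma}\Big\}dx .
$$
This is the functional of \cite{BL}, where $h$ is written $\nabla H$. Let $\cP$ be the countable set of polynomials with rational coefficients, in $x$ or in $(t,x)$ according to the context. Since $J_\theta(X)$ is continuous in $\theta$, the supremum may be restricted to $\theta\in\cP^3$. In particular it does not depend on the exact smoothness required of the test functions.

\begin{thm}\label{thm:upper}
For every closed set $\cF\subset\cE$,
$$
\limsup_{N\to\infty}\frac1N\log\bbP\big[X^N\in\cF\big]\le-\inf_{\cF}I .
$$
\end{thm}

\begin{thm}\label{thm:lower}
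For every open set $\cO\subset\cE$,
$$
\liminf_{N\to\infty}\frac1N\log\bbP\big[X^N\in\cO\big]\ge-\inf_{\cO}I .
$$
\end{thm}

The functional has an explicit form. For $p,r\ge0$, let $\Lambda(p|r)=p\log(p/r)-p+r$, with $\Lambda(0|r)=r$ and $\Lambda(p|0)=\infty$ if $p>0$. Set
\begin{equation}\label{eq:Phi}
\Phi(\alpha,\kappa)=\min\big\{\Lambda(p|C(\alpha))+\Lambda(q|A(\alpha))\ :\ p,q\ge0,\ p-q=\kappa\big\}.
\end{equation}

\begin{prop}\label{prop:explicit}
Let $X\in\cA$. If $I_0(X)<\infty$, then $Q_t=\int_0^tj_s\,ds$ and $K_t=\int_0^t\kappa_s\,ds$ for some $j,\kappa\in L^1(\Omega)$. Whenever $Q$ and $K$ have this form,
$$
I_0(X)=\iint\Big\{\frac{(j+\frac12\nabla\rho)^2}{2\sigma(\rho)}+\Phi(\rho,\kappa)\Big\},
$$
with the convention $0/0=0$. The minimum in \eqref{eq:Phi} is attained at $p,q=\frac12\big(\sqrt{\kappa^2+4AC}\pm\kappa\big)$, where $A=A(\alpha)$ and $C=C(\alpha)$. In particular, if $AC>0$,
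$$
\Phi(\alpha,\kappa)=C+A-\sqrt{\kappa^2+4AC}+\kappa\log\frac{\sqrt{\kappa^2+4AC}+\kappa}{2C}.
$$
\end{prop}

\begin{rem}
These statements contain Theorems 2.3, 2.4 and 2.6 of the arXiv version of \cite{BL}. The factor $\frac12$ in front of $\nabla\rho$ is missing from the statement of Theorem 2.4 there, but it appears in the proof. In \cite{BL} the density is regarded as an element of $\cM_0$. One may achieve this by replacing $\rho^N_t$ with the step function equal to $\eta_t(x)$ on $[\frac xN,\frac{x+1}N)$. This does not affect the convergence $\rightrightarrows$, so the proofs apply unchanged in $D([0,T],\cM_0\times\cM\times\cM)$.
\end{rem}

\section{Exponential martingales and local equilibrium}
\label{sec:local}

\subsection{The exponential martingales}

We use the following standard fact (Girsanov's formula for jump processes). Suppose that a Markov chain on a finite set has rates $r(\eta,\eta')$, and that $w(t,\eta,\eta')$ is bounded and measurable. Then
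\begin{equation}\label{eq:girsanov}
\exp\Big\{\sum_{\text{jump times }s\le t}w(s,\eta_{s-},\eta_s)-\int_0^t\sum_{\eta'}r(\eta_s,\eta')\big(e^{w(s,\eta_s,\eta')}-1\big)ds\Big\}
\end{equation}
is a martingale of mean one.

Let $\theta=(f,h,G)\in\Theta$. Give the weight $\pm h(t,\frac xN)/N$ to a jump across the bond $(x,x+1)$, according to its direction, and the weight $\pm G(t,\frac xN)$ to a Glauber creation or annihilation at $x$. The integrand in \eqref{eq:girsanov} is then $NR_N(s,\eta_s)$, where
$$
R_N(t,\eta)=\frac N2\sum_{x=-N}^{N-1}\Big[e^{(\eta(x)-\eta(x+1))h(t,\frac xN)/N}-1\Big]
+\frac1N\sum_{|x|<N-M}c(x,\eta)\Big[e^{(1-2\eta(x))G(t,\frac xN)}-1\Big].
$$
A Taylor expansion and a summation by parts show that the first term equals
\begin{equation}\label{eq:R}
\frac12\Big[\bra\rho^N,\nabla h_t\ket-h(t,1)\eta(N)+h(t,-1)\eta(-N)\Big]
+\frac1{4N}\sum_{x=-N}^{N-1}h(t,\tfrac xN)^2\big(\eta(x)-\eta(x+1)\big)^2+o(1),
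\end{equation}
uniformly in $(t,\eta)$. In particular $|R_N|\le b(\theta)$. We tilt the initial measure as well, and define $Z^\theta_N$ by
\begin{equation}\label{eq:Z}
\frac1N\log Z_N^\theta=\bra\rho^N_0,f\ket-\frac1N\sum_x\log(1-\gamma+\gamma e^f)(\tfrac xN)+Q^N[h]+K^N[G]-\int_0^TR_N(t,\eta_t)\,dt .
\end{equation}
The bound on $R_N$ gives $(Z_N^\theta)^2\le e^{bN}Z_N^{2\theta}$ with $b=b(\theta)$. Therefore
\begin{equation}\label{eq:moments}
\bbE\big[Z_N^\theta\big]=1,\qquad \bbE\big[(Z^\theta_N)^2\big]\le e^{bN}.
\end{equation}

\subsection{An estimate for sums of gradients}

We treat the reservoirs as two extra sites by setting $\eta(\pm(N+1))=\bar\rho_\pm$. A family $g=(g_z(t,\eta))_{-N-1\le z\le N}$ is \emph{admissible} if each $g_z$ is continuous in $t$ and depends on neither $\eta(z)$ nor $\eta(z+1)$. With $\|g_z(t)\|=\max_\eta|g_z(t,\eta)|$, we set
$$
W_N(g)=\int_0^T\sum_{z=-N-1}^N\Big\{g_z(t,\eta_t)\big(\eta_t(z+1)-\eta_t(z)\big)-\frac1N\|g_z(t)\|^2\Big\}dt .
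$$

\begin{lem}\label{lem:gradient}
There is a constant $b_0$ such that $\bbE[e^{NW_N(g)}]\le e^{b_0N}$ for all $N$ and all admissible $g$.
\end{lem}

\begin{proof}
Write $NW_N(g)=\int_0^TV_t(\eta_t)\,dt$. Let $\nu$ be the probability measure proportional to $\exp\sum_x\lambda_x\eta(x)$, where $\lambda_x$ is affine in $x$ and $\lambda_{\pm N}=\log\beta_\pm$. We claim that for every function $F$,
\begin{equation}\label{eq:form}
\nu\big(F\,(L_N+V_t)F\big)\le bN\,\nu(F^2),
\end{equation}
with $b$ independent of $g$. This suffices. Indeed, $F_t(\eta)=\mathbb E[\exp\int_t^TV_s(\eta_s)ds\mid\eta_t=\eta]$ solves $-\partial_tF_t=(L_N+V_t)F_t$ with $F_T=1$, so Gronwall's lemma gives $\nu(F_0^2)\le e^{2bNT}$. Since $\min_\eta\nu(\eta)\ge e^{-bN}$, it follows that $\max_\eta F_0(\eta)\le e^{b_0N}$.

To prove \eqref{eq:form}, set $v=F\sqrt\nu$ and assume that $\sum_\eta v(\eta)^2=1$. In terms of the jump rates $r$ of $L_N$,
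\begin{equation}\label{eq:form2}
\nu(F\,L_NF)=\sum_{\eta,\eta'}r(\eta,\eta')\Big[v(\eta)v(\eta')\sqrt{\nu(\eta)/\nu(\eta')}-v(\eta)^2\Big].
\end{equation}
For $-N\le z<N$, define
$$
D_z=\sum_{\eta(z)=0,\ \eta(z+1)=1}\big(v(\eta)-v(\eta^{z,z+1})\big)^2,\qquad
D_N=\sum_{\eta(N)=0}\big(\sqrt{\beta_+}\,v(\eta)-v(\eta^N)\big)^2,
$$
and define $D_{-N-1}$ like $D_N$ at the left reservoir. In \eqref{eq:form2}, group each transition with its reverse. For a bulk bond the two square roots add up to $2\cosh\frac{\lambda_{z+1}-\lambda_z}2=2+O(N^{-2})$, so the bond contributes at most $-\frac{N^2}2D_z+b$. The reservoirs contribute exactly $-\frac{N^2}2(D_N+D_{-N-1})$. The Glauber flips at one site contribute at most $b$. Hence
\begin{equation}\label{eq:form3}
\nu(F\,L_NF)\le-\frac{N^2}2\sum_zD_z+bN .
\end{equation}
By admissibility, $\sum_\eta v(\eta)^2g_z(t,\eta)(\eta(z+1)-\eta(z))$ equals
$$
\sum_{\eta(z)=0,\ \eta(z+1)=1}g_z\,\big[v(\eta)^2-v(\eta^{z,z+1})^2\big]
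\qquad\text{or}\qquad
\sum_{\eta(N)=0}g_N\,\frac{\beta_+v(\eta)^2-v(\eta^N)^2}{1+\beta_+}
$$
for a bulk bond and for $z=N$ respectively. The case $z=-N-1$ is the same as $z=N$ up to a sign. We factor the differences of squares and apply the Cauchy--Schwarz inequality. In each case the sum is at most $\|g_z(t)\|\sqrt{2D_z}$. Thus
$$
\nu(V_tF^2)\le\sum_z\Big\{N\|g_z(t)\|\sqrt{2D_z}-\|g_z(t)\|^2\Big\}\le\frac{N^2}2\sum_zD_z .
$$
Adding this to \eqref{eq:form3} proves \eqref{eq:form}.
\end{proof}

The error made in replacing a monomial by a product of block averages is a sum of gradients with small coefficients. Fix integers $r_1<\dots<r_k$, a polynomial $\gp\in\cP$ and $\gep>0$. Let $\ell=\lfloor\gep N\rfloor$, and assume that $N$ is so large that $\ell>\max_i|r_i|$. Set
$$
\eta^{(i)}(x)=\frac1\ell\sum_{i\ell<y\le(i+1)\ell}\eta(x+y).
$$

\begin{lem}\label{lem:telescope}
There is an admissible family $g=g^{r,\gp,\gep}$ with $|g_z|\le k(k+2)\|\gp\|_\infty\,\gep$ such that
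\begin{equation}\label{eq:telescope}
\frac1N\sum_{|x|\le N-(k+1)\ell}\gp(t,\tfrac xN)\Big\{\prod_{i=1}^k\eta^{(i)}(x)-\prod_{i=1}^k\eta(x+r_i)\Big\}
=\sum_zg_z(t,\eta)\big(\eta(z+1)-\eta(z)\big).
\end{equation}
\end{lem}

\begin{proof}
Choose $y_i\in(i\ell,(i+1)\ell]$ for each $i$. Move the $i$-th factor from $x+r_i$ to $x+y_i$ one site at a time, beginning with $i=k$. This gives
$$
\prod_i\eta(x+y_i)-\prod_i\eta(x+r_i)
=\sum_{i=1}^k\sum_{z=x+r_i}^{x+y_i-1}\Big[\prod_{m<i}\eta(x+r_m)\prod_{m>i}\eta(x+y_m)\Big]\big(\eta(z+1)-\eta(z)\big).
$$
The bracket involves only sites smaller than $z$ or larger than $z+1$. For given $z$, $i$ and $y$, at most $y_i-r_i\le(k+2)\ell$ values of $x$ occur. It remains to multiply by $\gp(t,\frac xN)/N$, sum over $x$ and average over $y_1,\dots,y_k$.
\end{proof}

\subsection{The mixture}

A \emph{test} is a sequence $(Y_N)$ of nonnegative functions of the microscopic trajectory with $\bbE[Y_N]\le1$. We need three countable families of tests.

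\smallskip

\noindent\textbf{(T1)} $Y_N=Z_N^\theta$, for $\theta\in\cP^3$.

\smallskip

\noindent\textbf{(T2)} $Y_N=\exp\{N(W_N(g)-b_0)\}$, where $g$ is one of the admissible families
$$
g_z=\gp(t,\tfrac zN),\qquad
g_z=\gp(t,\tfrac zN)\one_{z=N},\qquad
g_z=\gp(t,\tfrac zN)\one_{z=-N-1},\qquad
g=\pm\gep^{-1}g^{r,\gp,\gep}.
$$
Here $\gp\in\cP$, $1/\gep\in\mathbb N$, and $r$ is a finite increasing sequence of integers. We set $Y_N=0$ for the finitely many $N$ for which $g^{r,\gp,\gep}$ is not defined.

\smallskip

\noindent\textbf{(T3)} Let $Nn^N_t$ be the total number of Glauber flips up to time $t$. Let $U^N_t$ be either $n^N_t$ or $\bra Q^N_t,\gp\ket$ with $\gp\in\cP$. Take $\lambda\in\mathbb Z$, and $s<t$ in $[0,T]\cap T\mathbb Q$. For a suitable constant $b(U,\lambda)\ge0$, the process
$$
u\mapsto\exp\big\{N\big[\lambda(U^N_u-U^N_s)-b(U,\lambda)(u-s)\big]\big\},\qquad u\in[s,t],
$$
is a supermartingale starting from $1$. This follows from \eqref{eq:girsanov}: in the first case the total Glauber rate is at most $2N\max c$, and in the second $R_N$ is bounded. The supremum $\Sigma_N$ of this process satisfies $\bbP[\Sigma_N>y]\le1/y$, so $Y_N=\frac12\sqrt{\Sigma_N}$ is a test.

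\smallskip

Enumerate all these tests as $Y^1,Y^2,\dots$ and set
$$
S_N=\sum_{k\ge1}2^{-k}Y_N^k,\qquad\text{so that}\qquad\bbE[S_N]\le1 .
$$
Consider now deterministic microscopic trajectories $\omega_N$, indexed by an infinite set of integers $N$. We say that this sequence has \emph{level} $a\in[0,\infty)$ if $\limsup\frac1N\log S_N(\omega_N)\le a$. Since $Y_N^k\le2^kS_N$, we then have
\begin{equation}\label{eq:level}
\limsup_{N\to\infty}\frac1N\log Y_N^k(\omega_N)\le a\qquad\text{for every }k .
\end{equation}
When such a sequence is given, $\eta_t$, $X^N$ and so on are evaluated on $\omega_N$.

\subsection{Local equilibrium}

\begin{lem}\label{lem:local}
Let $(\omega_N)$ have level $a$, and assume that $\rho^N_t$ converges weakly to $\rho_t\in\cM_0$ for every $t$. Then $\cQ(\rho)\le2(a+b_0)$. Moreover, for every $\gp\in C(\Omega)$ and every function $\psi$ of $\eta(-R),\dots,\eta(R)$,
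\begin{gather}
\int_0^T\gp(t,\pm1)\big(\eta_t(\pm N)-\bar\rho_\pm\big)\,dt\longrightarrow0,\label{eq:boundary}\\
\int_0^T\frac1N\sum_{|x|<N-R}\gp(t,\tfrac xN)\,\psi\big(\eta_t(x+\cdot)\big)\,dt\longrightarrow\iint\gp\;\nu_{\rho(t,x)}(\psi).\label{eq:bulk}
\end{gather}
\end{lem}

\begin{proof}
By density we may take $\gp\in\cP$. By \eqref{eq:level}, each family $g$ in (T2) satisfies
$$
\limsup_{N\to\infty} W_N(g)\le a+b_0 .
$$

For $g_z=\frac12\gp(t,\frac zN)$, a summation by parts shows that $W_N(g)\to\frac12\cB_\rho(\gp)-\frac14\iint\gp^2$. This is the energy bound.

For $g_z=m\gp(t,\frac zN)\one_{z=N}$ with $m\in\mathbb Z$, we have
$$
W_N(g)=m\int_0^T\gp(t,1)\big(\bar\rho_+-\eta_t(N)\big)dt+O(m^2/N).
$$
Letting $m\to\pm\infty$ gives \eqref{eq:boundary} at the right boundary. The left boundary is treated in the same way.

By linearity, it is enough to prove \eqref{eq:bulk} for a monomial $\psi=\prod_{i=1}^k\eta(r_i)$, for which $\nu_\alpha(\psi)=\alpha^k$. Let $\Delta_N$ be the time integral of the left side of \eqref{eq:telescope}. By Lemma \ref{lem:telescope},
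$$
W_N(\pm\gep^{-1}g^{r,\gp,\gep})\ge\pm\gep^{-1}\Delta_N-b,
$$
with $b$ independent of $\gep$. Hence $\limsup|\Delta_N|\le(a+b_0+b)\gep$. The sites left out of \eqref{eq:telescope} contribute $O(\gep)$ to \eqref{eq:bulk}. For each $t$, the distribution function of $\rho_t^N$ converges uniformly to that of $\rho_t$, because the latter is continuous. So the part of $\Delta_N$ that contains the block averages converges to
$$
\int_0^Tdt\int_{|x|\le1-(k+1)\gep}dx\;\gp(t,x)\prod_{i=1}^k\frac1\gep\int_{x+i\gep}^{x+(i+1)\gep}\rho(t,y)\,dy .
$$
As $\gep\to0$, this tends to $\iint\gp\rho^k$ by Lebesgue's differentiation theorem.
\end{proof}

\section{Large deviation upper bound}
\label{sec:upper}

The following statement is the basis of both bounds.

\begin{prop}\label{prop:main}
Every sequence $(\omega_N)$ of finite level has a subsequence along which $X^N\rightrightarrows X$ for some $X\in\cA$, and along which
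$$
\forall\theta\in\Theta,\quad\lim\frac1N\log Z^\theta_N=J_\theta(X),
\qquad\qquad I(X)\le\liminf\frac1N\log S_N .
$$
\end{prop}

\begin{proof}
\textbf{Step 1: compactness.} Let $a$ be a level of the sequence. For $\lambda\in\mathbb N$, apply \eqref{eq:level} to the tests (T3) with parameters $\pm\lambda$. This gives
$$
\limsup_{N\to\infty}\sup_{s\le u\le t}|U^N_u-U^N_s|\le\frac{2a+b\,(t-s)}\lambda ,
$$
where $b$ depends only on $U$ and $\lambda$. Take $\lambda$ large, and then cut $[0,T]$ into equal intervals of small length. We find that $U^N$ is asymptotically equicontinuous:
\begin{equation}\label{eq:equi}
\lim_{\delta\to0}\limsup_{N\to\infty}\sup_{|t-s|\le\delta}|U^N_t-U^N_s|=0 .
\end{equation}
Since $U^N_0=0$, it is also bounded uniformly in $t$ and $N$.

The total variation of $K^N_t-K^N_s$ is at most $|n^N_t-n^N_s|$. Next, for $|x|<N$,
\begin{equation}\label{eq:balance}
\eta_t(x)-\eta_0(x)=Q^N_t(x-1)-Q^N_t(x)+K^N_t(x).
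\end{equation}
So the $2N$ numbers $Q_t^N(x)/N$ differ from each other by at most $2+n_T^N$, and their mean is $\frac12\bra Q^N_t,1\ket$. Hence $Q^N_t$ and $K^N_t$ are bounded in total variation, uniformly in $t$ and $N$. By uniform approximation, \eqref{eq:equi} holds for $\bra Q^N_t,\gp\ket$ and $\bra K^N_t,\gp\ket$ for every continuous $\gp$.

Let $\gp\in C^1([-1,1])$ vanish at $\pm1$. Summing \eqref{eq:balance} by parts gives
\begin{equation}\label{eq:balance2}
\bra\rho^N_t-\rho^N_0,\gp\ket=\bra Q^N_t,\nabla\gp\ket+\bra K^N_t,\gp\ket+o(1),
\end{equation}
uniformly in $t$. So \eqref{eq:equi} holds for $\bra\rho^N_t,\gp\ket$. It extends to every continuous $\gp$ by approximation in $L^1$, because
\begin{equation}\label{eq:L1}
|\bra\rho^N_t,\gp\ket|\le\frac1N\sum_x|\gp(\tfrac xN)|\longrightarrow\|\gp\|_{L^1}.
\end{equation}
The Arzel\`a--Ascoli theorem and a diagonal extraction over $\gp\in\cP$ now give a subsequence along which $X^N\rightrightarrows X$, with $X$ continuous in time.

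\smallskip

\textbf{Step 2: the limit.} We have $\rho_t\in\cM_0$ by \eqref{eq:L1}. The conservation law follows from \eqref{eq:balance2}, and the energy is finite by Lemma \ref{lem:local}. Thus $X\in\cA$.

Apply \eqref{eq:boundary} and \eqref{eq:bulk} to $R_N$, written as in \eqref{eq:R}. The three local functions involved are $(\eta(0)-\eta(1))^2$, $c(0,\eta)(1-\eta(0))$ and $c(0,\eta)\eta(0)$, with means $2\sigma$, $C$ and $A$. Therefore
$$
\int_0^TR_N(t,\eta_t)\,dt\longrightarrow-\frac12\cB_\rho(h)+\iint\Big\{\frac12\sigma(\rho)h^2+C(\rho)(e^G-1)+A(\rho)(e^{-G}-1)\Big\}.
$$
The other terms of \eqref{eq:Z} converge by Step 1. Hence $\frac1N\log Z_N^\theta\to J_\theta(X)$ for every $\theta\in\Theta$. If $\theta\in\cP^3$, then $Z_N^\theta\le2^kS_N$ for some $k$ independent of $N$, and so $J_\theta(X)\le\liminf\frac1N\log S_N$. We conclude by taking the supremum over $\theta\in\cP^3$.
\end{proof}

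\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $\inf_\cF I>0$. Let $0\le a<\inf_\cF I$. Suppose that for infinitely many $N$ there is a trajectory with $X^N\in\cF$ and $S_N\le e^{aN}$. As $\cF$ is closed, Proposition \ref{prop:main} gives $X\in\cF$ with $I(X)\le a$, which is impossible. Hence, for large $N$,
$$
\bbP\big[X^N\in\cF\big]\le\bbP\big[S_N>e^{aN}\big]\le e^{-aN}.\qedhere
$$
\end{proof}

\section{Large deviation lower bound}
\label{sec:lower}

We first prove the bound at regular trajectories, and then show that these approximate every trajectory of finite cost. For such a trajectory, $j$ and $\kappa$ denote the instantaneous currents given by Proposition \ref{prop:explicit}.

\subsection{Lower bound for regular trajectories}

\begin{definition}
A trajectory $X$ with $I(X)<\infty$ is \emph{regular}, with parameter $\theta=(f,h,G)\in\Theta$, if
\begin{equation}\label{eq:regular}
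\rho_0=\frac{\gamma e^f}{1-\gamma+\gamma e^f},\qquad
j=-\frac12\nabla\rho+\sigma(\rho)h,\qquad
\kappa=C(\rho)e^G-A(\rho)e^{-G}.
\end{equation}
\end{definition}

\begin{lem}\label{lem:exposed}
Let $X$ be regular with parameter $\theta$. If $X'\in\cA$ satisfies $I(X')\le J_\theta(X')$, then $X'=X$.
\end{lem}

\begin{proof}
We have $I(X')<\infty$, and $\theta$ maximizes $\theta'\mapsto J_{\theta'}(X')$. The vanishing of the first variation is exactly \eqref{eq:regular} for $X'$. Let $w=\rho-\rho'$. Then $w\in L^2([0,T],H^1_0)$ and $w_0=0$. By \eqref{eq:conservation} and \eqref{eq:regular},
$$
\partial_tw=-\nabla(j-j')+\kappa-\kappa'\in L^2([0,T],H^{-1}).
$$
For such a function, $\|w_t\|_2^2$ is absolutely continuous with derivative $2\bra\partial_tw_t,w_t\ket$ \cite[\S5.9.2]{E}. Since $\sigma,C,A$ are Lipschitz and $h,G$ are bounded,
$$
\frac d{dt}\|w_t\|_2^2\le-\|\nabla w_t\|_2^2+b\|w_t\|_2\|\nabla w_t\|_2+b\|w_t\|_2^2\le b'\|w_t\|_2^2 .
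$$
Thus $\rho'=\rho$, and the currents agree by \eqref{eq:regular}.
\end{proof}

\begin{prop}\label{prop:regular}
If $\cO$ is open and $X\in\cO$ is regular, then
$$
\liminf_{N\to\infty}\frac1N\log\bbP\big[X^N\in\cO\big]\ge-I(X).
$$
\end{prop}

\begin{proof}
Let $\theta$ be the parameter of $X$, and write $Z_N=Z_N^\theta$. With $b$ as in \eqref{eq:moments}, consider the event
$$
B_N=\big\{S_N\le4Z_N\big\}\cap\big\{Z_N\le4e^{bN}\big\}.
$$
It carries at least half of the mass of $Z_N$, because
$$
\bbE\big[Z_N\one_{B_N^c}\big]\le\frac14\bbE[S_N]+\frac14e^{-bN}\bbE[Z_N^2]\le\frac12 .
$$

Take any sequence $\omega_N\in B_N$, indexed by an infinite set of integers. It has level $b$. By Proposition \ref{prop:main}, along a subsequence we have $X^N\rightrightarrows X'$ with
$$
I(X')\le\liminf\frac1N\log S_N\le\lim\frac1N\log Z_N=J_\theta(X').
$$
Lemma \ref{lem:exposed} gives $X'=X$. So along this subsequence $X^N\rightrightarrows X$ and $\frac1N\log Z_N\to J_\theta(X)\le I(X)$.

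Fix $\delta>0$. As the sequence $(\omega_N)$ was arbitrary, for large $N$ every trajectory in $B_N$ satisfies $X^N\in\cO$ and $Z_N\le e^{N(I(X)+\delta)}$. Therefore
$$
\bbP\big[X^N\in\cO\big]\ge\bbP[B_N]\ge e^{-N(I(X)+\delta)}\,\bbE\big[Z_N\one_{B_N}\big]\ge\frac12e^{-N(I(X)+\delta)} .\qedhere
$$
\end{proof}

\subsection{Approximation of general trajectories}

Theorem \ref{thm:lower} follows at once from Proposition \ref{prop:regular} and the next lemma.

\begin{lem}\label{lem:density}
Let $\cO$ be open, let $X\in\cO$, and let $I(X)<a<\infty$. Then $\cO$ contains a regular trajectory $X'$ with $I(X')<a$.
\end{lem}

It is convenient to keep track of creation and annihilation separately. A \emph{flow} is a quadruple $(\rho,j,p,q)$, with $j,p,q\in L^1(\Omega)$ and $p,q\ge0$, whose associated trajectory $\big(\rho_t,\int_0^tj,\int_0^t(p-q)\big)$ belongs to $\cA$. Its \emph{cost} is
$$
I_\gamma(\rho_0)+\iint\Big\{\frac{(j+\frac12\nabla\rho)^2}{2\sigma(\rho)}+\Lambda(p|C(\rho))+\Lambda(q|A(\rho))\Big\}.
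$$
By Proposition \ref{prop:explicit}, the cost of a flow is at least the value of $I$ at its trajectory. Moreover, any $X$ with $I(X)<\infty$ comes from a flow of cost $I(X)$; the minimizers $p,q$ are integrable since $p+q\le|\kappa|+b$. We modify this flow twice, each time keeping the trajectory in $\cO$ and the cost below $a$.

We shall use two simple facts. First, $I_\gamma$ is continuous on $\cM_0$ for the $L^1$ norm. Second, if $\rho_0,j,p,q$ converge in $L^1$ along a family of flows, then the trajectories converge in the sense $\rightrightarrows$. This is clear for the currents, and it follows for the density from \eqref{eq:conservation} and $0\le\rho\le1$.

\begin{proof}[Proof of Lemma \ref{lem:density}]
\textbf{Step 1: moving the density away from $0$ and $1$.} Let $d=2M+1$. By their definition, $C$ and $A$ are combinations with nonnegative coefficients of the polynomials $\alpha^k(1-\alpha)^{d-k}$, $0\le k\le d$. So each of them is either identically zero or positive on $(0,1)$. Furthermore, for $\alpha,\alpha'\in[0,1]$ and $\alpha^\delta=(1-\delta)\alpha+\delta\alpha'$, we have $\alpha^\delta\ge(1-\delta)\alpha$ and $1-\alpha^\delta\ge(1-\delta)(1-\alpha)$. Hence
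\begin{equation}\label{eq:bernstein}
C(\alpha^\delta)\ge(1-\delta)^dC(\alpha),\qquad
A(\alpha^\delta)\ge(1-\delta)^dA(\alpha),\qquad
\sigma(\alpha^\delta)\ge(1-\delta)^2\sigma(\alpha).
\end{equation}

For $0<\delta\le\frac12$, consider the flow
$$
\rho^\delta=(1-\delta)\rho+\delta\bar\rho,\qquad
j^\delta=(1-\delta)j-\frac\delta2\nabla\bar\rho,\qquad
p^\delta=(1-\delta)p,\qquad q^\delta=(1-\delta)q .
$$
The conservation law holds because $\nabla\bar\rho$ is constant. We have $j^\delta+\frac12\nabla\rho^\delta=(1-\delta)(j+\frac12\nabla\rho)$, so by \eqref{eq:bernstein} the quadratic term of the cost does not increase. Again by \eqref{eq:bernstein},
\begin{align*}
\Lambda(p^\delta|C(\rho^\delta))
&\le(1-\delta)\Lambda(p|C(\rho))+d\,|\log(1-\delta)|\,p+C(\rho^\delta)-(1-\delta)C(\rho)\\
&\le\Lambda(p|C(\rho))+b\,\delta\,(1+p),
\end{align*}
and likewise for $q$. For small $\delta$, the new flow therefore has cost less than $a$ and its trajectory lies in $\cO$. We may thus assume from now on that $\rho$ and $\bar\rho$ take values in a compact interval $\Gamma\subset(0,1)$. Note that $j\in L^2(\Omega)$, since $\sigma\le\frac14$ and $\nabla\rho\in L^2(\Omega)$.

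\smallskip

\textbf{Step 2: smoothing.} Let $\sD_\gep$ and $\sN_\gep$ be the heat semigroups on $[-1,1]$ with Dirichlet and Neumann boundary conditions. Their kernels are symmetric, nonnegative, smooth on $[-1,1]^2$, and of mass at most one. The operator $\sN_\gep$ preserves constants, and
\begin{equation}\label{eq:intertwine}
\nabla\sD_\gep\gp=\sN_\gep\nabla\gp\qquad\text{for }\gp\in H^1_0 .
\end{equation}
By \eqref{eq:conservation}, $t\mapsto\rho_t$ is weakly continuous in $L^2$. As $\sD_\gep$ is compact, for $0<\gep\le\frac12$ we can choose $\tau=\tau(\gep)\in(0,\gep)$ such that
\begin{equation}\label{eq:tau}
\|\sD_\gep(\rho_t-\rho_0)\|_2\le\gep\qquad\text{for }t\le\tau T .
\end{equation}
Fix a smooth probability density $\chi$ with compact support in $(0,T)$. For $u\in L^1(\Omega)$, set
$$
(\widehat\sD u)_t=\int_0^T\sD_\gep u_{(1-\tau)t+\tau s}\;\chi(s)\,ds ,
$$
and define $\widehat\sN$ in the same way. These operators produce smooth functions on $\Omega$. Their norms on $L^1(\Omega)$ and $L^2(\Omega)$ are at most $(1-\tau)^{-1}$, and in both spaces they converge strongly to the identity as $\gep\to0$.

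Let $\one_C=0$ if $C\equiv0$ and $\one_C=1$ otherwise, and define $\one_A$ similarly. Set
\begin{align*}
\rho^\gep&=\bar\rho+\widehat\sD(\rho-\bar\rho),&
p^\gep&=(1-\tau)\widehat\sD p+\gep\one_C,\\
j^\gep&=(1-\tau)\widehat\sN j+\gep(\one_C-\one_A)\,x,&
q^\gep&=(1-\tau)\widehat\sD q+\gep\one_A .
\end{align*}
The function $\rho^\gep$ equals $\bar\rho_\pm$ at the boundary, and by the maximum principle it takes values in $\Gamma$. To check the conservation law, apply \eqref{eq:conservation} to $\sD_\gep\gp$ between the times $\tau s$ and $(1-\tau)t+\tau s$, use \eqref{eq:intertwine}, and integrate against $\chi(s)\,ds$. The terms proportional to $\gep$ cancel, because $\int(x\nabla\gp+\gp)\,dx=0$. So we have defined a flow.

As $\gep\to0$, the functions $\rho^\gep$, $\nabla\rho^\gep=\widehat\sN\nabla\rho$ and $j^\gep$ converge in $L^2(\Omega)$ to $\rho$, $\nabla\rho$ and $j$. The functions $p^\gep$ and $q^\gep$ converge in $L^1(\Omega)$ to $p$ and $q$. By \eqref{eq:tau}, $\rho^\gep_0\to\rho_0$ in $L^2$. Thus the trajectories converge, and so does $I_\gamma(\rho^\gep_0)$. Since $\sigma$ is bounded below on $\Gamma$, the quadratic term of the cost converges as well.

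We turn to the creation term; the annihilation term is identical. If $C\equiv0$, then $p=p^\gep=0$ and there is nothing to prove. Otherwise $C$ is bounded above and below by positive constants on $\Gamma$. With $\Psi(p)=p\log(1+p)$, the functions $1+\Lambda(p|C(\alpha))$ and $1+\Psi(p)$ are then comparable, uniformly in $\alpha\in\Gamma$. In particular $\Psi(p)\in L^1(\Omega)$. As $\Psi$ is convex and $\Psi(0)=0$, Jensen's inequality gives
$$
0\le\Lambda(p^\gep|C(\rho^\gep))\le b\,\big(1+\Psi((1-\tau)\widehat\sD p)\big)\le b\,\big(1+\widehat\sD\,\Psi(p)\big).
$$
The right side converges in $L^1(\Omega)$, and $\Lambda(p^\gep|C(\rho^\gep))$ converges in measure to $\Lambda(p|C(\rho))$. By Vitali's theorem the integrals converge. Hence, for small $\gep$, the flow has cost less than $a$ and its trajectory $X'$ lies in $\cO$.

\smallskip

\textbf{Step 3: the trajectory $X'$ is regular.} Since $\rho^\gep$ is smooth and takes values in $\Gamma$, the first two equations of \eqref{eq:regular} define a continuous $f$ and a smooth $h$. Let $\kappa=p^\gep-q^\gep$, and evaluate $A$ and $C$ at $\rho^\gep$. If neither rate is identically zero, the third equation has the smooth solution
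$$
G=\log\frac{\kappa+\sqrt{\kappa^2+4AC}}{2C}.
$$
If only $A$ vanishes, then $\kappa\ge\gep$ and we take $G=\log(\kappa/C)$. If only $C$ vanishes, then $\kappa\le-\gep$ and we take $G=-\log(-\kappa/A)$. If both vanish, then $\kappa=0$ and we take $G=0$.
\end{proof}

\section{The density large deviations}
\label{sec:density}

The projection $X\mapsto\rho$ is continuous. Theorems \ref{thm:upper} and \ref{thm:lower} therefore give both large deviation bounds for $\rho^N$, for arbitrary rates, with the functional
$$
\cI(\rho)=\inf_{Q,K}I(\rho,Q,K).
$$
The formula of \cite{JLV,BL} is recovered as follows. Suppose that $X=(\rho,Q,K)$ is regular with parameter $\theta=(f,\nabla G,G)$, where $G$ is smooth and vanishes at $x=\pm1$. By \eqref{eq:conservation}, $Q[\nabla G]+K[G]=(\rho-\rho_0)[G]$ on $\cA$. So $J_\theta$ depends on the density alone, and $\cI(\rho)\ge J_\theta(X)$. On the other hand, the concave function $\theta'\mapsto J_{\theta'}(X)$ is stationary at $\theta$, so $J_\theta(X)=I(X)\ge\cI(\rho)$. Hence
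$$
\cI(\rho)=I_\gamma(\rho_0)+\iint\Big\{\frac12\sigma(\rho)(\nabla G)^2+C(\rho)\big(1-e^G+Ge^G\big)+A(\rho)\big(1-e^{-G}-Ge^{-G}\big)\Big\}.
$$

\section{Appendix: the explicit form of the functional}

We prove Proposition \ref{prop:explicit}. The two terms of $I_0$ are both of the form
$$
L=\sup_{\gp\in C^1(\Omega)}\Big\{\mu[\gp]-\iint\cH\big(t,x,\gp(t,x)\big)\Big\},
$$
with
\begin{align*}
\mu&=Q,&\cH(t,x,g)&=-\tfrac12\,g\,\nabla\rho+\tfrac12\,\sigma(\rho)\,g^2,\\
\text{or}\qquad\mu&=K,&\cH(t,x,g)&=C(\rho)(e^g-1)+A(\rho)(e^{-g}-1).
\end{align*}
In both cases $\cH$ is continuous in $g$ and vanishes at $g=0$, so that $L\ge0$. Also $\sup_{|g|\le y}|\cH|$ is integrable for every $y$.

\medskip

\noindent\textbf{Step 1.} Suppose that $L<\infty$. Then $\mu[\gp]$ is bounded on $\{\|\gp\|_\infty\le1\}$, so $\mu[\gp]=\int\gp\,dm$ for a finite signed measure $m$ on $\Omega$. Every bounded Borel function is the limit of a uniformly bounded sequence of smooth functions, almost everywhere for $|m|+dt\,dx$. So the supremum is unchanged if we take it over bounded Borel functions. Choosing $\gp=\lambda\one_E$, with $E$ of Lebesgue measure zero and $\lambda\to\pm\infty$, shows that $m$ has a density $\dot\mu\in L^1(\Omega)$.

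Now test the identity $\mu[\gp]=\iint\dot\mu\,\gp$ with $\gp(t,x)=\psi(x)\int_t^T\chi(s)\,ds$, for smooth $\psi$ and $\chi$. This gives
$$
\bra\mu_t,\psi\ket=\int_0^t\bra\dot\mu_s,\psi\ket\,ds
$$
for almost every $t$, and hence for every $t<T$ by right continuity. The choice $\gp(t,x)=\psi(x)$ gives the same identity at $t=T$.

\medskip

\noindent\textbf{Step 2.} Suppose that $\mu_t=\int_0^t\dot\mu_s\,ds$ with $\dot\mu\in L^1(\Omega)$. Then $\mu[\gp]=\iint\dot\mu\,\gp$, and we claim that
$$
L=\iint\sup_{g\in\mathbb R}\big\{\dot\mu\,g-\cH(t,x,g)\big\}.
$$
The inequality $\le$ is clear. For the converse we may use bounded Borel test functions, as in Step 1. Enumerate the rationals as $g_1=0,g_2,\dots$, and let $\gp_n(t,x)$ be the first maximizer of $\dot\mu\,g-\cH(t,x,g)$ among $g_1,\dots,g_n$. The claim follows by monotone convergence.

\medskip

\noindent\textbf{Step 3.} For $\mu=Q$, the pointwise supremum is $(j+\frac12\nabla\rho)^2/(2\sigma(\rho))$. For $\mu=K$, recall that $\Lambda(p|r)=\sup_g\{pg-r(e^g-1)\}$. Hence, whenever $p,q\ge0$ and $p-q=\kappa$,
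$$
\sup_g\big\{\kappa g-C(e^g-1)-A(e^{-g}-1)\big\}\le\Lambda(p|C)+\Lambda(q|A).
$$
Take $p,q=\frac12\big(\sqrt{\kappa^2+4AC}\pm\kappa\big)$, so that $pq=AC$. If $AC>0$, equality is attained at $g=\log(p/C)=-\log(q/A)$, and this gives the stated formula for $\Phi$. If $C=0$, both sides equal $\Lambda(-\kappa|A)$ when $\kappa\le0$, and both are infinite when $\kappa>0$. The case $A=0$ is symmetric. So the supremum equals $\Phi$, and these values of $p,q$ attain the minimum in \eqref{eq:Phi}. \qed

\end{document}
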